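\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fscr}{\mathscr{F}}
\newcommand{\Escr}{\mathscr{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Cbf}{\mathbf{C}}
\newcommand{\Dbf}{\mathbf{D}}

\begin{document}

\title[One moment suffices]{On the $\ell$-torsion conjecture for class groups:\\ one moment suffices}
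\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pierce, Turnage-Butterbaugh and Wood deduced the $\ell$-torsion conjecture for class groups from bounds for arbitrarily high moments, and raised the question of recasting those moments as averages. We do this: after base change to a fixed field with Galois group $(\Z/\ell\Z)^s$, the first moment of $\ell$-torsion dominates the original moment of order about $\ell^s/\sqrt{s}$. Consequently a bound for one moment, of any positive order, over the families defined by Galois groups implies the conjecture. In fact no moment is needed: the conjecture holds for all number fields as soon as it holds for a positive proportion of the fields with each Galois group. It also follows from any pointwise bound whose exponent in degree $n$ is $o((\log n)^{-1/2})$. We do not prove the conjecture itself.
\end{abstract}

\maketitle

\section{Introduction}

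Let $K$ be a number field of degree $n$, with class group $\Cl_K$ and absolute discriminant $D_K$, and let $\ell$ be a prime. Landau's estimate for the class number bounds the $\ell$-torsion subgroup by
\begin{equation}\label{trivial}
|\Cl_K[\ell]|\le|\Cl_K|\ll_{n,\ep}D_K^{1/2+\ep}.
\end{equation}
The torsion is expected to be far smaller than this. The following prediction goes back to a question of Brumer and Silverman \cite{BS96}.

\begin{conjecture}[$\ell$-torsion conjecture]\label{conj}
For every $\ep>0$, all number fields $K$ of degree $n$ satisfy $|\Cl_K[\ell]|\ll_{n,\ell,\ep}D_K^{\ep}$.
\end{conjecture}

Class groups are usually easier to study in families than one at a time, so one would like to know how little statistical information forces this pointwise bound. For a family $\Fscr$ of degree $n$ fields, let $\Fscr(X)$ be the set of its members with $D_K\le X$, and consider the moment bound
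\begin{equation}\label{moment}
\sum_{K\in\Fscr(X)}|\Cl_K[\ell]|^k\ll_k|\Fscr(X)|^{\alpha}\qquad(X\ge1).
\end{equation}
Our starting point is a theorem of Pierce, Turnage-Butterbaugh and Wood.

\begin{letterthm}[{\cite[Thm.~1.2]{PTBW}}]\label{thmA}
If there is an $\alpha\ge1$ such that \eqref{moment} holds for every integer $k\ge1$, then Conjecture \ref{conj} holds for the fields in $\Fscr$.
\end{letterthm}

Those authors observe that a single moment, or a density statement, leaves room for an exceptional set of density zero in the family \cite[Remarks 3.2 and 3.4]{PTBW}. They also ask whether high moments of $\ell$-torsion might be rewritten as averages of torsion over other objects, and report that no precise formulation is known \cite[\S1.3]{PTBW}.

We give such a formulation. The underlying point is that an exceptional field, although negligible in its own family, is not negligible in families of higher degree. Its extensions have still larger torsion, and for suitable Galois groups the extensions of exceptional fields outnumber all other fields. We describe the results under three headings. Unconditional work toward Conjecture \ref{conj}, including a recently announced formal proof, is discussed in \S\ref{sec_known}.

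\subsection{A single moment (\S\ref{sec_moment})}
For a finite group $G$, let $\Fscr_G$ be the family of Galois extensions of $\Q$ with Galois group isomorphic to $G$. Our main result replaces ``every $k$'' in Theorem \ref{thmA} by one value of $k$, which may be as small as we please.

\begin{thm}\label{thm_main}
Fix a prime $\ell$ and a finite group $\Gamma$. Suppose there are real numbers $k>0$ and $\alpha\ge1$ such that, for infinitely many $s$, the group $G=\Gamma\times(\Z/\ell\Z)^s$ satisfies
\begin{equation}\label{onemoment}
\sum_{L\in\Fscr_G(X)}|\Cl_L[\ell]|^k\ll_{s,\ep}|\Fscr_G(X)|^{\alpha}X^{\ep}\qquad\text{for all $\ep>0$ and $X\ge1$.}
\end{equation}
Then Conjecture \ref{conj} holds for $\ell$ and the fields in $\Fscr_\Gamma$.
\end{thm}

For quadratic fields, for example, it is enough to bound the mean of $|\Cl_L[\ell]|$ over abelian fields. Taking all $\Gamma$ together, we find that the conjecture is equivalent to its average version.

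\begin{cor}\label{cor_main}
Fix a prime $\ell$. Conjecture \ref{conj} holds for $\ell$ in all degrees if and only if, for every finite group $G$ and every $\ep>0$,
\[
\sum_{L\in\Fscr_G(X)}|\Cl_L[\ell]|\ll_{G,\ep}|\Fscr_G(X)|\,X^{\ep}.
\]
\end{cor}

These results rest on an unconditional comparison. Let $b_s$ be the largest coefficient of $(1+x+\dots+x^{\ell-1})^s$. The sequence $b_s$ is non-decreasing, and Lemma \ref{lem_b} shows that
\begin{equation}\label{bs}
b_s\ge\ell^{s-1}/\sqrt{s}\qquad(s\ge1).
\end{equation}

\begin{thm}\label{thm_compare}
Let $\ell^\nu$ be the exact power of $\ell$ dividing $n$, and let $F/\Q$ be Galois with group $(\Z/\ell\Z)^s$, where $s\ge\nu$. Put $C=\ell^{\,n\ell^s(\omega(D_F)+4)}$. Then every number field $K$ of degree $n$ satisfies
\[
C^{-1}\,|\Cl_K[\ell]|^{\,b_{s-\nu}}\le|\Cl_{KF}[\ell]|\le C\,|\Cl_K[\ell]|^{\,\ell^s}.
\]
\end{thm}

The constant $C$ does not depend on $K$, so summing over a family turns high moments into first moments with no loss of order. For each $s\ge1$ fix a field $F_s$ with group $(\Z/\ell\Z)^s$ in which exactly $s$ primes ramify. One may take a compositum of cyclic fields of degree $\ell$ and distinct prime conductors. For any family $\Fscr$ of degree $n$ fields, set
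\[
M_s(X)=\sum_{K\in\Fscr(X)}|\Cl_{KF_s}[\ell]|.
\]

\begin{cor}\label{cor_compare}
\leavevmode
\begin{enumerate}
\item[(i)] For each $\alpha\ge1$, the bound \eqref{moment} holds for every $k$ if and only if $M_s(X)\ll_s|\Fscr(X)|^\alpha$ for infinitely many $s$.
\item[(ii)] If $M_s(X)\ll_sX^{\alpha_s}$ with $\alpha_s\ge0$ and $\liminf_{s\to\infty}\alpha_s\sqrt{s}/\ell^s=0$, then Conjecture \ref{conj} holds in $\Fscr$.
\item[(iii)] If there is an $A\ge 1$ with $M_s(X)\le\exp(A\ell^{2s})X^A$ for all $s\ge1$ and $X\ge1$, then
\[
\log|\Cl_K[\ell]|\ll_{n,\ell,A}(\log D_K\,\log\log D_K)^{1/2}\qquad(K\in\Fscr,\ D_K\ge16).
\]
\end{enumerate}
\end{cor}

The case $\alpha=1$ of (i) says that all the moments are bounded exactly when these first moments are. In (ii), the trivial bound \eqref{trivial} already permits $\alpha_s=\ell^s/2+O_n(1)$. Thus it is enough to improve the trivial exponent for a first moment by a factor growing faster than $\sqrt{s}$.

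\subsection{Density statements (\S\ref{sec_density})}
Next we dispense with moments altogether. Let $\Escr(\Gamma)$ be the class of finite groups $G$ having a normal elementary abelian $\ell$-subgroup with quotient isomorphic to $\Gamma$.

\begin{thm}\label{thm_density}
Fix a prime $\ell$, a finite group $\Gamma$ and $0<\theta\le1$. The following are equivalent.
\begin{enumerate}
\item[(i)] Conjecture \ref{conj} holds for $\ell$ and all fields in $\Fscr_\Gamma$.
\item[(ii)] For each $G\in\Escr(\Gamma)$, each $\ep>0$ and all sufficiently large $X$, at least $|\Fscr_G(X)|^\theta$ of the fields $L\in\Fscr_G(X)$ satisfy $|\Cl_L[\ell]|\le X^\ep$.
\end{enumerate}
\end{thm}

In particular, if the conjectured bound holds for a positive proportion of the fields in every $\Fscr_G$, then it holds for every number field. We deduce this from the following statement, which shows how a failure of the conjecture would spread.

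\begin{thm}\label{thm_spread}
Suppose that Conjecture \ref{conj} fails for $\ell$ in $\Fscr_\Gamma$, and let $0<\theta<1$. Then there are a constant $c>0$ and groups $G\in\Escr(\Gamma)$ of arbitrarily large order with the following property. The family $\Fscr_G$ is infinite, and for arbitrarily large $X$ all but at most $|\Fscr_G(X)|^\theta$ of the fields $L\in\Fscr_G(X)$ satisfy
\[
|\Cl_L[\ell]|>X^{c/\sqrt{\log|G|}}.
\]
\end{thm}

\subsection{Pointwise bounds and discriminant multiplicities (\S\ref{sec_pointwise})}
We use two pieces of notation from \cite{PTBW}. Property $\Cbf_{n,m}(\Delta)$ says that $|\Cl_K[m]|\ll_{n,m,\ep}D_K^{\Delta+\ep}$ for all fields $K$ of degree $n$. Property $\Dbf_n(\Delta)$ says that $O_{n,\ep}(D^{\Delta+\ep})$ fields of degree $n$ have $D_K=D$. In both, $\ep>0$ is arbitrary. By \cite[Thm.~1.7]{PTBW},
\begin{equation}\label{DC}
\Dbf_{n\ell}(\Delta)\ \Longrightarrow\ \Cbf_{n,\ell}(\ell\Delta).
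\end{equation}
The same method shows that bounds in high degree descend to low degree with very little loss.

\begin{thm}\label{thm_pointwise}
Let $\ell$ be a prime, $n\ge2$, $s\ge1$ and $\Delta\ge0$. Then
\begin{enumerate}
\item[(i)] $\Cbf_{n\ell^s,\ell}(\Delta)$ implies $\Cbf_{n,\ell}(\ell\sqrt{s}\,\Delta)$;
\item[(ii)] $\Cbf_{n\ell^s,\ell^s}(\Delta)$ implies $\Cbf_{n,\ell}(2(\ell-1)\Delta)$;
\item[(iii)] $\Dbf_{n\ell^{s+1}}(\Delta)$ implies $\Cbf_{n,\ell}(\ell^2\sqrt{s}\,\Delta)$.
\end{enumerate}
\end{thm}

Hence Conjecture \ref{conj} for $\ell$ follows in every degree from $\Cbf_{N,\ell}(\Delta_N)$, or from $\Dbf_N(\Delta_N)$, for any exponents with $\Delta_N=o((\log N)^{-1/2})$ as $N\to\infty$.

\subsection{Notational conventions}
All number fields lie in a fixed algebraic closure of $\Q$, and a family is any set of fields of one degree. We write $\omega(m)$ for the number of primes dividing $m$, and $r(K)=\dim_{\F_\ell}\Cl_K[\ell]$. Homomorphisms and cocycles on profinite groups are continuous. Implied constants may always depend on $\ell$.

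We use three standard estimates. First, $B^{\omega(m)}\ll_{B,\ep}m^\ep$ for fixed $B$. Second, the root discriminant $D_K^{1/[K:\Q]}$ of a compositum is at most the product of the root discriminants of its factors. Third, by Schmidt \cite{Sch95}, there are $O_n(X^{(n+2)/4})$, and hence $O_n(X^n)$, fields of degree $n$ with $D_K\le X$.

\section{Growth of torsion in elementary abelian extensions}\label{sec_growth}

The Galois group of a maximal $\ell$-extension with restricted ramification has no more relations than generators. This forces its open subgroups to have many generators. The argument is a filtration count of the kind used by Golod and Shafarevich. For finitely presented groups, growth of homology in elementary abelian covers was established by Shalen and Wagreich \cite{SW92} and by Lackenby \cite{Lac09}. Lemma \ref{lem_group} is a pro-$\ell$ form of their idea, and we prove it in the form we need.

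For $s\ge0$ and $j\ge1$, let $b_{s,j}$ be the largest coefficient of
\begin{equation}\label{poly}
(1+x+\dots+x^{\ell-1})^s\,\bigl(1+x^{\ell-1}+x^{2(\ell-1)}+\dots+x^{(j-1)(\ell-1)}\bigr),
\end{equation}
so that $b_{s,1}=b_s$.

\begin{lemma}\label{lem_b}
For $s\ge1$ we have $b_s\ge\ell^{s-1}/\sqrt{s}$ and $b_{s,s}\ge\ell^s/(2(\ell-1))$.
\end{lemma}

\begin{proof}
Let $Z$ be the sum of $s$ variables uniform on $\{0,\dots,\ell-1\}$ and one variable uniform on $(-1/2,1/2)$, all independent. Its density is at most $p=b_s/\ell^s$, and its variance is $(s(\ell^2-1)+1)/12\le s\ell^2/12$. Among densities bounded by $p$, the uniform density on an interval of length $1/p$ has the least variance, namely $1/(12p^2)$. Hence $p\ge1/(\ell\sqrt{s})$.

When $j=s$, the coefficients of \eqref{poly} sum to $s\ell^s$, and there are at most $(\ell-1)(2s-1)+1\le2s(\ell-1)$ of them. This gives the second bound.
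\end{proof}

\begin{lemma}\label{lem_group}
Let $\Gcal$ be a pro-$\ell$ group with $d=\dim H^1(\Gcal,\F_\ell)$ finite and $\dim H^2(\Gcal,\F_\ell)\le d$. Let $\mathcal H$ be an open normal subgroup with $\Gcal/\mathcal H\simeq(\Z/\ell\Z)^s$. Then for every $j\ge1$,
\[
\ell^{\,b_{s,j}d-j\ell^s}\le|\Hom(\mathcal H,\Z/\ell^j\Z)|\le\ell^{\,j\ell^sd}.
\]
\end{lemma}

\begin{proof}
Put $Q=\Gcal/\mathcal H$ and $M=(\Z/\ell^j\Z)[Q]$, so that $|M|=\ell^{j\ell^s}$. By Shapiro's lemma, $\Hom(\mathcal H,\Z/\ell^j\Z)\simeq H^1(\Gcal,M)$. A cocycle is determined by its values on $d$ generators of $\Gcal$, which gives the upper bound.

For the lower bound we filter $M$. Let $g_1,\dots,g_s$ be a basis of $Q$ and put $y_i=g_i-1$. The monomials $y^a=y_1^{a_1}\cdots y_s^{a_s}$ with $0\le a_i<\ell$ form a basis of $M$ over $\Z/\ell^j\Z$. Give $\ell^cy^a$, for $0\le c<j$, the weight $(\ell-1)c+a_1+\dots+a_s$. Let $M_w$ be the additive group generated by those elements of weight at least $w$. Since $(1+y_i)^\ell=1$, the element $y_i^\ell$ is an integer combination of $\ell y_i,\dots,\ell y_i^{\ell-1}$. It follows that
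\[
y_iM_w\subseteq M_{w+1},\qquad\ell M_w\subseteq M_{w+1}.
\]
So each $M_w$ is a submodule, and $M_w/M_{w+1}$ is an $\F_\ell$-vector space on which $Q$ acts trivially. Its dimension is the coefficient of $x^w$ in \eqref{poly}. Fix $w$ for which this dimension is $b_{s,j}$.

By \cite[Ch.~I, \S\S4.2--4.3]{Ser97}, $\Gcal$ is the quotient of the free pro-$\ell$ group $\Phi$ on $x_1,\dots,x_d$ by relations $\rho_1,\dots,\rho_e$ lying in the Frattini subgroup of $\Phi$, where $e=\dim H^2(\Gcal,\F_\ell)\le d$. The group $M_w\rtimes Q$ is a finite $\ell$-group. Therefore each tuple $(m_1,\dots,m_d)\in M_w^d$ determines a unique cocycle $z:\Phi\to M_w$ with $z(x_i)=m_i$.

Modulo $M_{w+1}$, the cocycle $z$ is a homomorphism to an elementary abelian group, so it vanishes on the Frattini subgroup. Thus we have an additive map
\[
M_w^d\longrightarrow M_{w+1}^e,\qquad(m_1,\dots,m_d)\longmapsto(z(\rho_1),\dots,z(\rho_e)).
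\]
For a tuple in its kernel, the corresponding homomorphism $\Phi\to M_w\rtimes Q$ kills every $\rho_h$, so $z$ descends to $\Gcal$. Hence there are at least
\[
|M_w|^d/|M_{w+1}|^e\ge|M_w/M_{w+1}|^d=\ell^{\,b_{s,j}d}
\]
cocycles $\Gcal\to M$. At most $|M|$ of them are coboundaries, and the lower bound follows.
\end{proof}

Let $S$ be a finite set of rational primes containing $\ell$. For a number field $E$, let $G_S(E)$ be the Galois group of the maximal extension of $E$ unramified outside the places above $S$ and $\infty$.

\begin{lemma}\label{lem_cft}
For every number field $E$ and every $j\ge1$,
\[
|\Cl_E[\ell^j]|\le|\Hom(G_S(E),\Z/\ell^j\Z)|\le\ell^{\,j[E:\Q](|S|+2)}\,|\Cl_E[\ell^j]|.
\]
\end{lemma}

\begin{proof}
Class field theory gives an exact sequence $U\to G_S(E)^{\mathrm{ab}}\to\Cl_E\to0$. Here $U$ is the product of the local unit groups at the places above $S$ and of one group $\{\pm1\}$ for each real place. The pro-$\ell$ completion of the unit group at $v$ is cyclic if $v\nmid\ell$, and has at most $[E_v:\Q_\ell]+1$ generators if $v\mid\ell$. So the pro-$\ell$ completion of $U$ has at most $[E:\Q](|S|+2)$ generators. Now apply $\Hom(-,\Z/\ell^j\Z)$.
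\end{proof}

\begin{prop}\label{prop_growth}
Let $L/K$ be a Galois extension of number fields with group $(\Z/\ell\Z)^s$, and put $N=[L:\Q]$. Suppose that $L/K$ is unramified at all finite places not above $S$. Then for every $j\ge1$,
\[
\ell^{-jN(|S|+3)}\,|\Cl_K[\ell]|^{\,b_{s,j}}\le|\Cl_L[\ell^j]|\le\ell^{\,jN(|S|+2)}\,|\Cl_K[\ell]|^{\,j\ell^s}.
\]
\end{prop}

\begin{proof}
Let $\Gcal$ be the maximal pro-$\ell$ quotient of $G_S(K)$, and $d=\dim H^1(\Gcal,\F_\ell)$. Lemma \ref{lem_cft} gives
\begin{equation}\label{dr}
r(K)\le d\le r(K)+[K:\Q](|S|+2).
\end{equation}
Since $\ell\in S$, Tate's Euler characteristic formula \cite[Thm.~I.5.1]{Mil06} applies to the trivial module $\F_\ell$. It states that
\[
\dim H^0(G_S(K),\F_\ell)-\dim H^1(G_S(K),\F_\ell)+\dim H^2(G_S(K),\F_\ell)=-r_2,
\]
where $r_2$ is the number of complex places of $K$. The kernel of $G_S(K)\to\Gcal$ has no quotient of order $\ell$. By the inflation-restriction sequence, $H^2(\Gcal,\F_\ell)$ therefore injects into $H^2(G_S(K),\F_\ell)$. Thus $\dim H^2(\Gcal,\F_\ell)\le d-1-r_2\le d$.

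As $L/K$ is a Galois $\ell$-extension unramified outside $S$ and $\infty$, the fields $K$ and $L$ have the same maximal pro-$\ell$ extension with this ramification. So $\mathcal H=\ker(\Gcal\to\Gal(L/K))$ is the maximal pro-$\ell$ quotient of $G_S(L)$. Lemmas \ref{lem_group} and \ref{lem_cft} now give
\[
\ell^{\,b_{s,j}d-j\ell^s-jN(|S|+2)}\le|\Cl_L[\ell^j]|\le\ell^{\,j\ell^sd}.
\]
Insert \eqref{dr}, and use $\ell^s\le\ell^s[K:\Q]=N$.
\end{proof}

Upper bounds of this shape for $\ell$-extensions are known; see Gras \cite{Gra20} and Kl\"uners and Wang \cite{KW22}. It is the lower bound that drives our results.

\section{Relation to first moments}\label{sec_moment}

\subsection{Context of the first moment}
Ellenberg and Venkatesh \cite[Prop.~4.8]{EV05} converted a $k$-th moment of discriminant multiplicities into a count of fields with group $G^k$, by forming composita. That argument is the model for the question in \cite{PTBW}. Alberts \cite{Alb20} derived Malle's upper bound for solvable groups from conjectural averages of $|\Hom(\Cl_K,A)|$, where $A$ ranges over finite abelian groups, so that all moments of $\ell$-torsion are included. Kl\"uners and Wang \cite{KW22} proved that, for the class of solvable groups, Conjecture \ref{conj} is equivalent to Malle's upper bound and to the discriminant multiplicity conjecture. Lemma \ref{lem_count} below is a count of the type used in these last two papers.

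\subsection{Proof of Theorem \ref{thm_compare}}
The field $K\cap F$ has degree a power of $\ell$ dividing $n$. Hence $\Gal(KF/K)\simeq(\Z/\ell\Z)^t$ with $s-\nu\le t\le s$. Let $S$ be the set of primes dividing $\ell D_F$. Then $KF/K$ is unramified at the finite places not above $S$, and $|S|\le\omega(D_F)+1$. Apply Proposition \ref{prop_growth} with $j=1$, noting that $[KF:\Q]\le n\ell^s$ and $b_t\ge b_{s-\nu}$. \qed

\subsection{Proof of Corollary \ref{cor_compare}}
For $s>\nu$, Theorem \ref{thm_compare} gives
\begin{equation}\label{sandwich}
C_s^{-1}\sum_{K\in\Fscr(X)}|\Cl_K[\ell]|^{\,b_{s-\nu}}\le M_s(X)\le C_s\sum_{K\in\Fscr(X)}|\Cl_K[\ell]|^{\,\ell^s},
\end{equation}
where $C_s=\ell^{\,n\ell^s(s+4)}$. By \eqref{bs}, $b_{s-\nu}\gg_n\ell^s/\sqrt{s}$, which tends to infinity. This proves (i).

Now take $X=D_K$ and keep only the term of $K$ on the left of \eqref{sandwich}. In (ii) we obtain $|\Cl_K[\ell]|\ll_sD_K^{\alpha_s/b_{s-\nu}}$, and the exponent can be made arbitrarily small. In (iii) we obtain
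\[
\log|\Cl_K[\ell]|\ll_{n,A}\frac{\sqrt{s}}{\ell^s}\bigl(\ell^{2s}+\log D_K+s\ell^s\bigr).
\]
Choose the least $s>\nu$ with $\ell^{2s}\ge\log D_K$. \qed

\subsection{Proof of Theorem \ref{thm_main}}
We first show that the families in question are sparse. Let $n=|\Gamma|$, and let $G$ have a normal subgroup $A\simeq(\Z/\ell\Z)^u$ with $G/A\simeq\Gamma$. For each $L\in\Fscr_G$ fix an isomorphism $\Gal(L/\Q)\simeq G$, and let $K_L\in\Fscr_\Gamma$ be the fixed field of $A$.

\begin{lemma}\label{lem_count}
Let $X,H\ge1$ and $Y=X^{1/\ell^u}$. The number of $L\in\Fscr_G(X)$ with $|\Cl_{K_L}[\ell]|\le H$ is $O_G(Y^{n+3}H^u)$. In particular, $|\Fscr_G(X)|\ll_GY^{n+u+3}$.
\end{lemma}

\begin{proof}
Since $D_{K_L}^{\ell^u}$ divides $D_L$, we have $D_{K_L}\le Y$. So there are $O_n(Y^n)$ choices for $K=K_L$.

A prime $p$ with ramification index $e\ge2$ in $L$ divides $D_L$ to an exponent at least $|G|(e-1)/e\ge|G|/2$. Thus the product $R$ of the ramified primes is at most $X^{2/|G|}\le Y^2$, and there are at most $Y^2$ choices for $R$.

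Given $K$ and $R$, let $S$ be the set of primes dividing $\ell R$. Then $L$ is cut out by a homomorphism $G_S(K)\to(\Z/\ell\Z)^u$. By Lemma \ref{lem_cft} the number of these is at most
\[
\ell^{\,un(\omega(R)+3)}H^u\ll_GR^{1/2}H^u\le YH^u.
\]
Multiplying the three bounds proves the first claim. For the second, \eqref{trivial} allows us to take $H\ll_nY$.
\end{proof}

\begin{lemma}\label{lem_disjoint}
Given $n$ and $s$, every number field $K$ of degree $n$ has a Galois extension $L=KF$ such that $F\in\Fscr_{(\Z/\ell\Z)^s}$, $K\cap F=\Q$, and for every $j\ge1$,
\[
D_L\ll_{n,s}D_K^{\ell^s},\qquad|\Cl_K[\ell]|^{\,b_{s,j}}\ll_{n,s,j}|\Cl_L[\ell^j]|.
\]
\end{lemma}

\begin{proof}
Fix $n$ fields $F^{(1)},\dots,F^{(n)}$ with group $(\Z/\ell\Z)^s$ and pairwise coprime discriminants. The fields $K\cap F^{(i)}$ are abelian with disjoint ramification, so their compositum has degree equal to the product of their degrees. This product is at most $n<2^n$, so some $F=F^{(i)}$ satisfies $K\cap F=\Q$. Then $\Gal(KF/K)\simeq(\Z/\ell\Z)^s$ and $D_{KF}\le D_K^{\ell^s}D_F^n$. Apply Proposition \ref{prop_growth} with $S$ the set of primes dividing $\ell D_F$.
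\end{proof}

We can now prove the theorem. Let $s\ge1$ be such that \eqref{onemoment} holds for $G=\Gamma\times(\Z/\ell\Z)^s$, and let $K\in\Fscr_\Gamma$. The field $L$ of Lemma \ref{lem_disjoint} lies in $\Fscr_G(X)$ for some $X\ll_{n,s}D_K^{\ell^s}$. By that lemma, \eqref{onemoment} and Lemma \ref{lem_count},
\[
|\Cl_K[\ell]|^{\,kb_s}\ll|\Cl_L[\ell]|^k\ll|\Fscr_G(X)|^\alpha X^\ep\ll D_K^{\alpha(n+s+3)+\ep\ell^s},
\]
with constants independent of $K$. Taking $\ep=\ell^{-s}$ and using \eqref{bs}, we obtain
\begin{equation}\label{exponent}
|\Cl_K[\ell]|\ll D_K^{\Delta_s},\qquad\Delta_s=\frac{\alpha(n+s+4)\sqrt{s}}{k\,\ell^{s-1}}.
\end{equation}
Since $s$ may be taken arbitrarily large and $\Delta_s\to0$, the theorem follows. \qed

\subsection{Proof of Corollary \ref{cor_main}}
The conjecture clearly implies the averaged bound. Conversely, the averaged bound and Theorem \ref{thm_main} give the conjecture in $\Fscr_\Gamma$ for every $\Gamma$.

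Let $K$ be any field of degree $n$, with Galois closure $\tilde K$. There are finitely many possibilities for $\Gal(\tilde K/\Q)$. The maximal unramified elementary abelian $\ell$-extension of $K$, composed with $\tilde K$, is an unramified elementary abelian $\ell$-extension of $\tilde K$. Hence $|\Cl_K[\ell]|\le n!\,|\Cl_{\tilde K}[\ell]|$. As $\tilde K$ is the compositum of $n$ conjugates of $K$, we also have $D_{\tilde K}\le D_K^{n!}$. So the conjecture for $\tilde K$ gives it for $K$. \qed

\subsection{Further remarks}

\begin{remark}[Weaker hypotheses]
By \eqref{exponent}, the exponent $\alpha$ in Theorem \ref{thm_main} may grow with $s$, for instance like $\ell^s/s^2$. A single value of $s$ gives the explicit exponent $\Delta_s$.
\end{remark}

\begin{remark}[Bad primes]
In Theorem \ref{thm_main} the prime $\ell$ divides $|G|$, so \eqref{onemoment} is not itself one of the Cohen--Lenstra--Martinet predictions. Bounds of this kind for such primes are suggested in \cite[\S3.1]{PTBW}. For the averages $M_s(X)$, the right-hand inequality in \eqref{sandwich} shows that the bound we need follows from the $\ell^s$-th moment in the original family. For the same reason, one cannot expect the bound for a single $s$ to do the work of all the moments.
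\end{remark}

\begin{remark}[An example]
For $\ell=3$ we have $b_2=3$, $b_3=7$ and $b_4=19$. So if $F$ is a fixed field with group $(\Z/3\Z)^2$, the mean of $|\Cl_{KF}[3]|$ over quadratic fields $K$ dominates the third moment of $|\Cl_K[3]|$. With $F$ of group $(\Z/3\Z)^4$, it dominates the nineteenth.
\end{remark}

\section{Relation to density statements}\label{sec_density}

\subsection{Context of density statements}
As noted in \cite[Remark 3.4]{PTBW}, a density statement about one family is insensitive to a set of density zero. Our argument compares different families. A field with large torsion has many unramified extensions, which is also the source of \eqref{DC}. Here we use extensions of large degree that are Galois over $\Q$, and show that they are more numerous than all the comparable extensions of fields with small torsion.

\begin{lemma}\label{lem_many}
Let $K\in\Fscr_\Gamma$ and $n=|\Gamma|$. There is an integer $v$ with $1\le v\le n$ such that, for each integer $s$ with $1\le s\le r(K)/n$, there are at least $\ell^{-s^2}|\Cl_K[\ell]|^{s/n}$ unramified extensions $L/K$ that are Galois over $\Q$ and have $\Gal(L/K)\simeq(\Z/\ell\Z)^{sv}$.
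\end{lemma}

\begin{proof}
We may assume $r(K)>0$. The group $W=\Hom(\Cl_K,\F_\ell)$ is an $\F_\ell[\Gamma]$-module of dimension $r(K)$. By class field theory, its submodules of dimension $u$ correspond to the unramified elementary abelian extensions of $K$ of degree $\ell^u$ that are Galois over $\Q$.

Let $V$ be a simple module whose multiplicity $t$ in the socle of $W$ is largest, and put $v=\dim V\le n$. The regular module $\F_\ell[\Gamma]$ is injective and contains every simple module. So the socle of $W$ embeds in $\F_\ell[\Gamma]^t$, and the embedding extends to $W$. The extension is injective because it is injective on the socle. Hence $t\ge r(K)/n$.

For $s\le t$, the module $V^t=V^s\oplus V^{t-s}$ contains the graphs of the $\ell^{s(t-s)}$ maps $V^s\to V^{t-s}$ given by matrices over $\F_\ell$. These are distinct submodules of $W$ of dimension $sv$, and $\ell^{s(t-s)}\ge\ell^{-s^2}|\Cl_K[\ell]|^{s/n}$.
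\end{proof}

\subsection{Proof of Theorem \ref{thm_spread}}
Put $n=|\Gamma|$. By assumption there are $\delta>0$ and infinitely many $K\in\Fscr_\Gamma$ with $|\Cl_K[\ell]|\ge D_K^\delta$. We may assume that the integer $v$ of Lemma \ref{lem_many} is the same for all of them. Put
\[
\eta=\frac{\theta\delta}{2n^2},
\]
fix any integer $s$ with $\eta s>n+3$, and let $u=sv$.

For one of our fields $K$, write $Y=D_K$ and $X=Y^{\ell^u}$. When $Y$ is large, Lemma \ref{lem_many} gives at least $\ell^{-s^2}Y^{u\delta/n^2}$ Galois extensions $L/\Q$ with $D_L=X$. Their Galois groups lie in $\Escr(\Gamma)$ and have order $n\ell^u$, so they fall into $O_{n,u}(1)$ isomorphism classes. Hence there is one such group $G$, with a normal subgroup $A\simeq(\Z/\ell\Z)^u$ and $G/A\simeq\Gamma$, for which
\begin{equation}\label{lower}
|\Fscr_G(X)|\gg_GY^{u\delta/n^2}
\end{equation}
for infinitely many of these $X$. In particular $\Fscr_G$ is infinite. From now on $X$ is one of these values and is large.

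Define $K_L$ using $A$, as in Lemma \ref{lem_count}. That lemma shows that $O_G(Y^{n+3+\eta u})$ fields $L\in\Fscr_G(X)$ have $|\Cl_{K_L}[\ell]|\le Y^\eta$. Since
\[
n+3+\eta u<2\eta u=\theta u\delta/n^2,
\]
it follows from \eqref{lower} that there are at most $|\Fscr_G(X)|^\theta$ such fields.

For every other $L\in\Fscr_G(X)$, apply Proposition \ref{prop_growth} to $L/K_L$, with $j=1$ and $S$ the set of primes dividing $\ell D_L$. For large $X$, the divisor bound and \eqref{bs} give
\[
|\Cl_L[\ell]|\ge\ell^{-|G|(\omega(D_L)+4)}\,Y^{\eta b_u}>X^{\eta b_u/(2\ell^u)}\ge X^{\eta/(2\ell\sqrt{u})}.
\]
As $u\le\log|G|/\log2$, the last exponent exceeds $c/\sqrt{\log|G|}$ with $c=\eta/(3\ell)$. This constant is independent of $s$, and $|G|\to\infty$ as $s\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm_density}}
Assume (i), and let $G\in\Escr(\Gamma)$. The upper bound of Proposition \ref{prop_growth}, with $S$ the set of primes dividing $\ell D_L$, gives
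\[
|\Cl_L[\ell]|\ll_{G,\ep}D_L^\ep\,|\Cl_{K_L}[\ell]|^{|G|}\qquad(L\in\Fscr_G).
\]
So the conjecture holds in $\Fscr_G$. For large $X$, every $L\in\Fscr_G(X)$ then satisfies $|\Cl_L[\ell]|\le X^\ep$, which gives (ii).

If (i) fails, apply Theorem \ref{thm_spread} with $\theta/2$ in place of $\theta$, and take $\ep=c/\sqrt{\log|G|}$. For arbitrarily large $X$, at most $|\Fscr_G(X)|^{\theta/2}<|\Fscr_G(X)|^\theta$ fields in $\Fscr_G(X)$ satisfy $|\Cl_L[\ell]|\le X^\ep$. So (ii) fails. \qed

\begin{remark}[Quadratic fields]
If $|\Gamma|=2$ and $\ell$ is odd, then $\Gamma$ acts on $W$ by $-1$. The groups in the proof are then the generalized dihedral groups $(\Z/\ell\Z)^s\rtimes\Z/2\Z$, and every large $s$ works. So the conjecture for quadratic fields follows from its positive-proportion version for one sufficiently large generalized dihedral group for each target exponent $\delta$.
\end{remark}

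\section{Relation to pointwise bounds in high degree}\label{sec_pointwise}

\subsection{Proof of Theorem \ref{thm_pointwise}}
Suppose that $\Cbf_{n\ell^s,\ell^j}(\Delta)$ holds. Let $K$ have degree $n$, and let $L$ be the field of Lemma \ref{lem_disjoint}, which has degree $n\ell^s$. Then
\[
|\Cl_K[\ell]|^{\,b_{s,j}}\ll|\Cl_L[\ell^j]|\ll D_L^{\Delta+\ep}\ll D_K^{\ell^s(\Delta+\ep)}.
\]
So $\Cbf_{n,\ell}(\ell^s\Delta/b_{s,j})$ holds. Parts (i) and (ii) are the cases $j=1$ and $j=s$, by Lemma \ref{lem_b}. For (iii), apply \eqref{DC} in degree $n\ell^s$ to obtain $\Cbf_{n\ell^s,\ell}(\ell\Delta)$, and then use (i). \qed

\section{Known results toward Conjecture \ref{conj}, and what remains}\label{sec_known}

\subsection{Pointwise results}
Genus theory and its extensions settle the conjecture for Galois $\ell$-extensions of $\Q$ \cite{KW22}. For $3$-torsion in quadratic fields, the exponent $1/3$ of Ellenberg and Venkatesh \cite{EV07} has been lowered to $0.3194$ by Chan and Koymans \cite{CK25}. Frei, Sofos and Widmer \cite{FSW26} give applications of the quasi-Riemann hypothesis to $\ell$-torsion.

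Kimura \cite[\S1 and Remark 7.2]{Kim26} reports that Alp\"oge has announced a Lean formalization of the bound in Conjecture \ref{conj}, with a fivefold exponential constant, and that no written proof was available to him. We have not seen that argument and make no use of it. It would give the conclusion of Theorem \ref{thm_main} outright. It would not give the comparison of Theorem \ref{thm_compare}, the boundedness of moments treated in Corollary \ref{cor_compare}(i), or the rate in Corollary \ref{cor_compare}(iii).

\subsection{Averages and moments}
Non-trivial bounds for higher moments are proved in \cite{HBP17,KT24}, with exponents that grow linearly in the order of the moment. Pagano has announced that the second moment of $3$-torsion in imaginary quadratic fields is bounded; see \cite[Remark 7.1]{Kim26}. None of these results verifies the hypothesis of Theorem \ref{thmA} or of Theorem \ref{thm_main}.

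\subsection{What remains}
We have not removed the hypothesis from Theorem \ref{thm_main}, and we obtain no new unconditional pointwise exponent. Inserting the trivial exponent $1/2$ into Theorem \ref{thm_pointwise} returns only $\ell\sqrt{s}/2$ in part (i), and $\ell-1$ in part (ii). By part (ii), the missing input for fields of degree $n$ is a bound for $\ell^s$-torsion in degree $n\ell^s$ whose exponent tends to zero, however slowly, as $s\to\infty$.

\begin{thebibliography}{PTBW21}

\bibitem[Alb20]{Alb20} B.~Alberts, \emph{The weak form of Malle's conjecture and solvable groups}, Res. Number Theory \textbf{6} (2020), Paper No.~10.

\bibitem[BS96]{BS96} A.~Brumer and J.~H. Silverman, \emph{The number of elliptic curves over $\Q$ with conductor $N$}, Manuscripta Math. \textbf{91} (1996), 95--102.

\bibitem[CK25]{CK25} S.~Chan and P.~Koymans, \emph{A new pointwise bound for $3$-torsion of class groups}, arXiv:2505.00611.

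\bibitem[EV05]{EV05} J.~S. Ellenberg and A.~Venkatesh, \emph{Counting extensions of function fields with bounded discriminant and specified Galois group}, in Geometric methods in algebra and number theory, Progr. Math. \textbf{235}, Birkh\"auser, 2005, 151--168.

\bibitem[EV07]{EV07} J.~S. Ellenberg and A.~Venkatesh, \emph{Reflection principles and bounds for class group torsion}, Int. Math. Res. Not. (2007), Art. ID rnm002.

\bibitem[FSW26]{FSW26} C.~Frei, E.~Sofos and M.~Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem[Gra20]{Gra20} G.~Gras, \emph{The $p$-rank $\epsilon$-conjecture on class groups is true for towers of $p$-extensions}, arXiv:2001.07500.

\bibitem[HBP17]{HBP17} D.~R. Heath-Brown and L.~B. Pierce, \emph{Averages and moments associated to class numbers of imaginary quadratic fields}, Compos. Math. \textbf{153} (2017), 2287--2309.

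\bibitem[Kim26]{Kim26} I.~Kimura, \emph{Real quadratic fields whose tame kernel has order divisible by a given prime}, arXiv:2612.43747.

\bibitem[KW22]{KW22} J.~Kl\"uners and J.~Wang, \emph{$\ell$-torsion bounds for the class group of number fields with an $\ell$-group as Galois group}, Proc. Amer. Math. Soc. \textbf{150} (2022), 2793--2805.

\bibitem[KT24]{KT24} P.~Koymans and J.~Thorner, \emph{Bounds for moments of $\ell$-torsion in class groups}, Math. Ann. \textbf{390} (2024), 3221--3237.

\bibitem[Lac09]{Lac09} M.~Lackenby, \emph{New lower bounds on subgroup growth and homology growth}, Proc. Lond. Math. Soc. \textbf{98} (2009), 271--297.

\bibitem[Mil06]{Mil06} J.~S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem[PTBW21]{PTBW} L.~B. Pierce, C.~L. Turnage-Butterbaugh and M.~M. Wood, \emph{On a conjecture for $\ell$-torsion in class groups of number fields: from the perspective of moments}, Math. Res. Lett. \textbf{28} (2021), 575--621; arXiv:1902.02008.

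\bibitem[Sch95]{Sch95} W.~M. Schmidt, \emph{Number fields of given degree and bounded discriminant}, Ast\'erisque \textbf{228} (1995), 189--195.

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[SW92]{SW92} P.~B. Shalen and P.~Wagreich, \emph{Growth rates, $\Z_p$-homology, and volumes of hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{331} (1992), 895--917.

\end{thebibliography}

\end{document}
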